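\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vocab}[1]{{\bfseries\boldmath #1}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}

\title{Extremal $r$-wise Intersecting and $s$-wise Union Families
for All $r,s\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of $k$-subsets of $\{1,2,\dots,n\}$ is $r$-wise intersecting if any
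$r$ of its members share an element, and $s$-wise union if no $s$ of its
members cover the ground set. Gronau, and Engel and Gronau, found the largest
size of a family with both properties when $r,s\geq 4$. Frankl and Tokushige
did so when $r=s=3$ and $n=2k$. We solve the problem for all $r,s\geq 3$ and
all $n$ and $k$. In the main range
$\frac{n-1}s+1\leq k\leq \frac{(r-1)(n-1)}r$, the maximum is
$\binom{n-2}{k-1}$, and it is attained only by the families
$$\cK_{a,b}=\{A : |A|=k,\ a\in A,\ b\notin A\}.$$
This bound fails when $r=2$.
\end{abstract}
\maketitle

\section{Introduction}

The Erd\H os--Ko--Rado Theorem \cite{EKR} says that for $n\geq 2k$, a family
$\cF\subseteq\binom{[n]}k$ without two disjoint members has size at most
$\binom{n-1}{k-1}$. The bound is attained by a \vocab{full star}, the family
of all $k$-sets through a fixed point.

A natural strengthening of the hypothesis involves more than two sets at a
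time. We call $\cF$ \vocab{$r$-wise intersecting} if
$A_1\cap\dots\cap A_r\neq\emptyset$ for all $A_1,\dots,A_r\in\cF$.
Frankl \cite{F76} showed that under this condition, full stars remain
optimal for all $k\leq\frac{r-1}r n$. Passing to complements gives a dual
result for \vocab{$s$-wise union} families, those in which
$A_1\cup\dots\cup A_s\neq[n]$ for all $A_1,\dots,A_s\in\cF$.

This paper is about families that satisfy both conditions. For distinct
$a,b\in[n]$, the family
$$\cK_{a,b}:=\left\{A\in\binom{[n]}k : a\in A,\ b\notin A\right\}$$
is $r$-wise intersecting and $s$-wise union for all $r$ and $s$, and it has
$\binom{n-2}{k-1}$ members. When $k$ is very small, a full star is already
$s$-wise union, and there is no need to avoid $b$. Dually, when $k$ is very
large, there is no need to contain $a$. Excluding these two situations leaves
the range
\begin{equation}\label{eq:range}
\frac{n-1}s+1\ \leq\ k\ \leq\ \frac{r-1}r\,(n-1).
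\end{equation}
The work of Gronau \cite{G}, Engel and Gronau \cite{EG}, and Frankl and
Tokushige \cite{FT} points to the following answer in this range.

\begin{conjecture}\label{conj:main}
Let $r,s\geq 3$, and suppose that \eqref{eq:range} holds. Then every $r$-wise
intersecting and $s$-wise union family $\cF\subseteq\binom{[n]}k$ has
$|\cF|\leq\binom{n-2}{k-1}$.
\end{conjecture}

We prove this statement, with no assumption that $n$ is large, and we find
all the extremal families.

\begin{theorem}\label{thm:main}
Let $r,s\geq 3$, and suppose that \eqref{eq:range} holds. For any $r$-wise
intersecting and $s$-wise union family $\cF\subseteq\binom{[n]}k$, we have
the following.
\begin{enumerate}[label=(\alph*)]
\item $|\cF|\leq\binom{n-2}{k-1}$.
\item If $|\cF|=\binom{n-2}{k-1}$, then $\cF=\cK_{a,b}$ for some distinct
$a,b\in[n]$.
\end{enumerate}
\end{theorem}

Together with Frankl's theorem, this gives the answer for every $n$ and $k$.

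\begin{corollary}\label{cor:all}
Let $r,s\geq 3$ and $1\leq k\leq n-1$. The largest size of an $r$-wise
intersecting and $s$-wise union family in $\binom{[n]}k$ is
$$\begin{cases}
\binom{n-1}{k-1} & \text{if } s(k-1)<n-1,\\[3pt]
\binom{n-1}{k} & \text{if } r(n-k-1)<n-1,\\[3pt]
\binom{n-2}{k-1} & \text{otherwise.}
\end{cases}$$
\end{corollary}

\subsection{Previous Work and Context}

Without the restriction to $k$-sets, the problem has a classical solution.
A family of subsets of $[n]$ that is $2$-wise intersecting and $2$-wise union
has at most $2^{n-2}$ members; see Daykin and Lov\'asz \cite{DL}. One proof
applies the Harris--Kleitman correlation inequality to the up-closure and the
down-closure of the family. That inequality fails on a single layer of the
cube, so the uniform problem needs other tools.

The uniform problem was studied in the 1980s by Gronau \cite{G} and by Engel
and Gronau \cite{EG}, whose results give Conjecture~\ref{conj:main} for
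$r,s\geq 4$. The closest earlier work is that of Frankl and Tokushige
\cite{FT}, who proved the case $r=s=3$ for the middle layer $n=2k$.
Tokushige \cite{T} studied a variant in which any four members share at least
two elements and miss at least two elements.

To the best of our knowledge, Conjecture~\ref{conj:main} has remained open in
general when $r$ or $s$ equals $3$. Theorem~\ref{thm:main} settles these
cases. Its proof does not use the results of \cite{G,EG,FT}, and it recovers
their bounds. The restriction $r,s\geq 3$ is necessary
(Remark~\ref{rem:two}), and we do not determine the maximum when $r=2$ or
$s=2$.

\subsection{Proof Outline}

By taking complements and shifting, we may assume that $k\leq n/2$ and that
$\cF$ is shifted. If every member contains $1$, then Frankl's theorem
finishes the proof. Otherwise, we show that $|\cF|$ is strictly less than
$K:=\binom{n-2}{k-1}$ by splitting $\cF$ into three parts.
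\begin{itemize}
\item The members that contain $1$ and avoid $n$ form an intersecting family
even after $1$ is deleted. There are at most $\frac12K$ of them.
\item The members that avoid both $1$ and $n$ have the property that any
three share three elements. For $k\geq 4$, we show that there are fewer than
$\frac16K$ of them.
\item The members that contain $n$ are at most half as numerous as the
members in the first two parts together. This is the only use of the union
condition in this case.
\end{itemize}
Since $\frac32\left(\frac12+\frac16\right)=1$, these bounds are just enough.

Shifting, the random walk method, and the shadow estimate behind the third
bound are standard tools, which we take from Frankl \cite{F87,F91}. Our
contribution is the way the three bounds are combined, together with the
estimate for the second part (Proposition~\ref{prop:three}). The random walk
method alone is too weak for that part (Remark~\ref{rem:constant}), so we use
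it only on a small remainder and bound the rest by induction.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} collects notation, numerical estimates, and the
known results that we need. Section~\ref{sec:last} bounds the number of
members containing $n$, and Section~\ref{sec:three} bounds $3$-wise
$3$-intersecting families. In Section~\ref{sec:proof}, we combine these
bounds and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:all}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Convention}

We write $[n]:=\{1,\dots,n\}$, with $[0]=\emptyset$, and $\binom Xk$ for the
collection of $k$-subsets of $X$. A binomial coefficient $\binom Na$ is zero
unless $0\leq a\leq N$. For $j\in A$ and $i\notin A$, we abbreviate
$(A\setminus\{j\})\cup\{i\}$ to $A-j+i$.

A family is \vocab{$3$-wise $t$-intersecting} if any three members share at
least $t$ elements. In this definition, and in those of the introduction, the
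members need not be distinct. Thus, for $r\geq 3$, an $r$-wise intersecting
family is $3$-wise intersecting, and likewise for unions.

The \vocab{walk} of a finite set $A$ of positive integers is the function
$$w_A(x):=|A\cap[x]|-2\,|[x]\setminus A|\qquad(x=0,1,2,\dots).$$
It goes up by $1$ at each element of $A$ and down by $2$ at each non-element.
In particular, it cannot skip a value on the way up. If it first reaches
$t\geq1$ at time $x$, then $x\in A$, and for some $i\geq0$ we have
\begin{equation}\label{eq:hit}
x=3i+t\qquad\text{and}\qquad |A\cap[x]|=2i+t.
\end{equation}

\subsection{Elementary Estimates}

\begin{lemma}\label{lem:eighth}
If $\ell\geq 2$ and $m\geq 2\ell$, then for all $i\geq 0$,
$$\binom{m-3-3i}{\ell-2-2i}\leq 8^{-i}\binom{m-3}{\ell-2}.$$
\end{lemma}
\begin{proof}
Put $a=\ell-2-2i$ and $b=m-\ell-1-i$. The left side is $\binom{a+b}a$, and
$b\geq a+1$. It suffices to show that increasing $i$ by one divides the left
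side by at least $8$. If $a<2$, then the next term is zero. If $a\geq2$, then
the ratio of the next term to the present one is
$$\frac{ab}{(a+b)(a+b-1)}\cdot\frac{a-1}{a+b-2}
\leq\frac{a+b}{4(a+b-1)}\cdot\frac{a-1}{2a-1}
\leq\frac{2a+1}{8a}\cdot\frac{a-1}{2a-1}.$$
This is less than $\frac18$ because $(2a+1)(a-1)=a(2a-1)-1$.
\end{proof}

\begin{lemma}\label{lem:ratio}
If $\ell\geq 3$ and $m\geq 2\ell$, then
$\binom{m-3}{\ell-2}\leq\frac3{20}\binom m\ell$.
\end{lemma}
\begin{proof}
Since $m\geq 6$, we have
\[\frac{\binom{m-3}{\ell-2}}{\binom m\ell}
=\frac{\ell(m-\ell)}{m(m-1)}\cdot\frac{\ell-1}{m-2}
\leq\frac m{4(m-1)}\cdot\frac12\leq\frac3{20}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:ruin}
Let $\alpha=(\sqrt5-1)/2$. Consider a random walk from $0$ whose steps are
independently $+1$ or $-2$, each with probability $\frac12$. For every
integer $h\geq0$, it reaches $h$ with probability at most $\alpha^h$.
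\end{lemma}
\begin{proof}
Let $p_N(h)$ be the probability of reaching $h$ within $N$ steps. We show
that $p_N(h)\leq\alpha^h$ by induction on $N$. This is clear if $N=0$ or
$h=0$. Otherwise,
$$p_N(h)=\tfrac12p_{N-1}(h-1)+\tfrac12p_{N-1}(h+2)
\leq\tfrac12\left(\alpha^{-1}+\alpha^2\right)\alpha^h=\alpha^h,$$
since $\alpha^{-1}=1+\alpha$ and $\alpha^2=1-\alpha$.
\end{proof}

\subsection{Families with a Common Element}

We use two published extremal results.

\begin{theorem}[{\cite{EKR}}]\label{thm:ekr}
If $n\geq2k\geq2$ and $\cF\subseteq\binom{[n]}k$ is $2$-wise intersecting,
then $|\cF|\leq\frac kn\binom nk\leq\frac12\binom nk$.
\end{theorem}

\begin{theorem}[{\cite{F76}; for the equality case, see \cite{F87,MV}}]
\label{thm:frankl}
Let $r\geq3$ and $1\leq k\leq\frac{r-1}rn$. If $\cF\subseteq\binom{[n]}k$ is
$r$-wise intersecting, then $|\cF|\leq\binom{n-1}{k-1}$, with equality only
if $\cF$ is a full star.
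\end{theorem}

The second of these disposes of the easy case of our problem.

\begin{lemma}\label{lem:trivial}
Theorem~\ref{thm:main} holds if some element belongs to every member of
$\cF$, or if some element belongs to no member of $\cF$.
\end{lemma}
\begin{proof}
Suppose that no member contains $b$. Then $\cF$ is an $r$-wise intersecting
family on the $n-1$ points of $[n]\setminus\{b\}$, and
$k\leq\frac{r-1}r(n-1)$. By Theorem~\ref{thm:frankl},
$|\cF|\leq\binom{n-2}{k-1}$, with equality only if $\cF=\cK_{a,b}$ for some
$a$.

Suppose that every member contains $a$. Then the complements of the members
form an $s$-wise intersecting family of $(n-k)$-subsets of
$[n]\setminus\{a\}$. The left inequality in \eqref{eq:range} says that
$n-k\leq\frac{s-1}s(n-1)$. Hence
$|\cF|\leq\binom{n-2}{n-k-1}=\binom{n-2}{k-1}$, with equality only if the
complements form a full star, that is, only if $\cF=\cK_{a,b}$ for some $b$.
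\end{proof}

\subsection{Shifted Families}

The material in this subsection is standard; see \cite{F87}.

\begin{definition}
A family $\cF\subseteq\binom{[n]}k$ is \vocab{shifted} if $A-j+i\in\cF$
whenever $A\in\cF$, $i<j$, $j\in A$, and $i\notin A$.

For distinct $i,j$, the \vocab{shift} $S_{ij}(\cF)$ is obtained by replacing
each $A\in\cF$ that satisfies $j\in A$, $i\notin A$, and $A-j+i\notin\cF$
with $A-j+i$.
\end{definition}

A shift preserves the size of a family and the property of being $r$-wise
intersecting \cite{F87}. Taking complements turns $S_{ij}$ into $S_{ji}$, so
a shift also preserves the property of being $s$-wise union. Any family
becomes shifted after finitely many shifts $S_{ij}$ with $i<j$.

If $\cF$ is shifted, $A\in\cF$, and $B$ is a $k$-set with
$|B\cap[x]|\geq|A\cap[x]|$ for all $x$, then $B\in\cF$. Indeed, we can move
the elements of $A$ to the left one at a time, starting with the smallest.

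\begin{lemma}[Frankl's random walk lemma]\label{lem:walk}
Let $t\geq1$. If $\cF\subseteq\binom{[n]}k$ is shifted and $3$-wise
$t$-intersecting, then the walk of every member reaches $t$.
\end{lemma}
\begin{proof}
Suppose that the walk of $A\in\cF$ stays below $t$. Then
$|A\cap[t+3i]|\leq t+2i-1$ for all $i\geq0$. For $c\in\{0,1,2\}$, let $X_c$
be the set of positive integers with $t+c,\ t+c+3,\ t+c+6,\dots$ removed.
Since $|X_0\cap[t+3i]|=t+2i-1$, we have
$$|A\cap[x]|\leq|X_0\cap[x]|\leq|X_c\cap[x]|\qquad\text{for all }x.$$
Thus the $k$ smallest elements of $X_c$ form a member $B_c$ of $\cF$. But
$B_0\cap B_1\cap B_2\subseteq[t-1]$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $t\geq1$, and let $\cF$ be shifted and $3$-wise $t$-intersecting. If
$A_1,A_2,A_3\in\cF$ each meet $[t]$ in exactly $[t-1]$, then
$|A_1\cap A_2\cap A_3|\geq t+2$.
\end{lemma}
\begin{proof}
Otherwise, the three sets have common elements $x_1,\dots,x_d$ outside
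$[t-1]$ and no others, where $d\leq2$. These elements exceed $t$. Replace
$A_c$ by $A_c-x_c+t\in\cF$ for each $c\leq d$. The set $A_3$ is unchanged and
avoids $t$, so the new intersection is $[t-1]$, a contradiction.
\end{proof}

\section{Members Containing the Last Element}\label{sec:last}

The goal of this section is to show that in a shifted $3$-wise union family,
at most a third of the members contain $n$. We first prove the dual
statement. It is a form of Frankl's shadow theorem \cite{F91}, and we give a
proof by an explicit injection.

\begin{lemma}\label{lem:double}
If $\cG\subseteq\binom{[n]}k$ is shifted and $3$-wise intersecting, then
$$2\,|\{A\in\cG:1\notin A\}|\leq|\{B\in\cG:1\in B\}|.$$
\end{lemma}
\begin{proof}
Let $A\in\cG$ avoid $1$, and let $M$ be the maximum of $w_A$. By
Lemma~\ref{lem:walk}, $M\geq1$, while $w_A(1)=-2$. For $h\in\{M-1,M\}$, let
$v$ be the first time $x\geq2$ with $w_A(x)=h$. Then $v\in A$,
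$w_A(v-1)=h-1$, and $w_A(x)\leq h-1$ for $1\leq x<v$. We associate with the
pair $(A,h)$ the set
$$B:=A-v+1\in\cG.$$

We claim that $B$ determines $(A,h)$. For $1\leq x<v$, we have
$w_B(x)=w_A(x)+3\leq h+2$, with equality at $x=v-1$. For $x\geq v$, we have
$w_B(x)=w_A(x)\leq M\leq h+1$. Therefore, $v-1$ is the last time $x\geq1$ at
which $w_B$ attains its maximum. So $B$ determines $v$, then $A=B-1+v$, and
then $h=w_A(v)$. Each $A$ has two values of $h$, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor:last}
If $\cF\subseteq\binom{[n]}k$ is shifted and $3$-wise union, then
$$|\cF|\leq\tfrac32\,|\{A\in\cF:n\notin A\}|.$$
\end{corollary}
\begin{proof}
For $A\in\cF$, let $A^*=\{n+1-x:x\in[n]\setminus A\}$. Complementation and
reversal each reverse the direction of a shift, so $\{A^*:A\in\cF\}$ is
shifted. It is also $3$-wise intersecting. Since $1\in A^*$ if and only if
$n\notin A$, the result follows from Lemma~\ref{lem:double}.
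\end{proof}

\section{Upper Bound on \texorpdfstring{$3$-wise $3$-intersecting}
{3-wise 3-intersecting} Families}\label{sec:three}

The $(\ell+1)$-subsets of $[m]$ that contain $[3]$ form a $3$-wise
$3$-intersecting family of size $\binom{m-3}{\ell-2}$. We show that this is
optimal up to a factor of $\frac{11}{10}$ as soon as $m\geq2\ell$. It matters
that the bound holds for small $m$, and that it allows sets slightly larger
than half of the ground set.

\begin{proposition}\label{prop:three}
Let $\ell\geq0$ and $m\geq2\ell$. If $\cG\subseteq\binom{[m]}{\ell+1}$ is
shifted and $3$-wise $3$-intersecting, then
$$|\cG|\leq\frac{11}{10}\binom{m-3}{\ell-2}.$$
\end{proposition}
\begin{proof}
We use induction on $\ell$. Every member has at least three elements, so
$\cG$ is empty if $\ell\leq1$. Let $\ell\geq2$, and put
$T=\binom{m-3}{\ell-2}$. If every member contains $[3]$, then $|\cG|\leq T$.
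Hence we may assume that some $D\in\cG$ does not contain $[3]$. We split
$\cG$ according to the size of the intersection with $[3]$.

\medskip
\textbf{Members containing $[3]$.}
Any two such members, not necessarily distinct, share an element outside
$[3]$, since otherwise they would have at most two elements in common with
$D$. Thus there are no such members if $\ell=2$. If $\ell\geq3$, then
deleting $[3]$ from them leaves an intersecting family of $(\ell-2)$-sets on
$m-3\geq2(\ell-2)$ points. By Theorem~\ref{thm:ekr}, there are at most
$\frac12T$ of them.

\medskip
\textbf{Members with exactly two elements in $[3]$.}
Let
$$\cG'=\{A\setminus[3]:A\in\cG,\ A\cap[3]=\{1,2\}\}.$$
This is a shifted family of $(\ell-1)$-subsets of $\{4,\dots,m\}$. By
Lemma~\ref{lem:gap} with $t=3$, it is $3$-wise $3$-intersecting. Since
$m-3\geq2(\ell-2)$, the induction hypothesis and Lemma~\ref{lem:eighth} give
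$$|\cG'|\leq\frac{11}{10}\binom{m-6}{\ell-4}\leq\frac{11}{80}\,T.$$
If $A\in\cG$ meets $[3]$ in $\{1,3\}$ or in $\{2,3\}$, then
$A\setminus[3]\in\cG'$ because $\cG$ is shifted. Hence this class has at most
$3|\cG'|\leq\frac{33}{80}T$ members.

\medskip
\textbf{Members with at most one element in $[3]$.}
By Lemma~\ref{lem:walk}, the walk of such a member $A$ reaches $3$. Let $x$
be the first time that it does so, and call the sequence of its first $x$
steps the \vocab{prefix} of $A$. By \eqref{eq:hit}, we have $x=3i+3$ and
$|A\cap[x]|=2i+3$ for some $i$. By Lemma~\ref{lem:eighth}, the number of
$(\ell+1)$-subsets of $[m]$ with this prefix is
$$\binom{m-3-3i}{\ell-2-2i}\leq8^{-i}\,T=8T\cdot2^{-x}.$$

Now $2^{-x}$ is the probability that the random walk of Lemma~\ref{lem:ruin}
starts with the given prefix, and these events are disjoint for different
prefixes. So the sum of $2^{-x}$ over all prefixes in this class is at most
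the probability that the random walk makes at most one up-step among its
first three steps and later reaches $3$. After three steps, the walk is at
$-3$ with probability $\frac38$ and at $-6$ with probability $\frac18$. By
Lemma~\ref{lem:ruin}, the size of this class is therefore at most
$$8T\left(\tfrac38\alpha^6+\tfrac18\alpha^9\right)
=(3\alpha^6+\alpha^9)\,T<0.187\,T,$$
where we used $\alpha^3=\sqrt5-2<0.24$.

\medskip
Adding the three bounds gives $|\cG|\leq(0.5+0.4125+0.187)\,T<\frac{11}{10}T$,
which completes the induction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first treat shifted families with no common element. Only the $3$-wise
conditions are needed here.

\begin{proposition}\label{prop:strict}
Let $n\geq2k$, and let $\cF\subseteq\binom{[n]}k$ be shifted, $3$-wise
intersecting, and $3$-wise union. If some member of $\cF$ avoids $1$, then
$|\cF|<\binom{n-2}{k-1}$.
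\end{proposition}
\begin{proof}
Let $D\in\cF$ avoid $1$. By Lemma~\ref{lem:gap} with $t=1$, the members that
avoid $1$ form a $3$-wise $3$-intersecting family. In particular,
$k=|D|\geq3$.

Suppose that $k=3$. Shifting $D$ shows that $\cF$ contains $\{2,3,4\}$, and
hence all four triples in $[4]$. Any other triple is disjoint from some pair
in $[4]$. That pair is the intersection of two triples in $[4]$, so no other
triple can belong to $\cF$. Thus $|\cF|=4<\binom42\leq\binom{n-2}2$.

Now suppose that $k\geq4$. Put $m=n-2$, $\ell=k-1$, and $K=\binom m\ell$, so
that $\ell\geq3$ and $m\geq2\ell$. We split the members that avoid $n$ into
two families on $\{2,\dots,n-1\}$:
\begin{align*}
\cH&=\{A\setminus\{1\}:A\in\cF,\ 1\in A,\ n\notin A\},\\
\cG&=\{A\in\cF:1\notin A,\ n\notin A\}.
\end{align*}
Any two members of $\cF$ share an element of $D$, and this element is not
$1$. Hence $\cH$ is an intersecting family of $\ell$-sets on $m$ points, and
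Theorem~\ref{thm:ekr} gives $|\cH|\leq\frac12K$. The family $\cG$ is a
shifted $3$-wise $3$-intersecting family of $(\ell+1)$-sets on $m$ points. By
Proposition~\ref{prop:three} and Lemma~\ref{lem:ratio},
$$|\cG|\leq\frac{11}{10}\cdot\frac3{20}\,K=\frac{33}{200}\,K<\frac16\,K.$$
Finally, Corollary~\ref{cor:last} gives
\[|\cF|\leq\tfrac32\left(|\cH|+|\cG|\right)
<\tfrac32\left(\tfrac12+\tfrac16\right)K=K.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking complements exchanges $r$ with $s$ and $k$ with $n-k$. It preserves
both \eqref{eq:range} and the value of $\binom{n-2}{k-1}$, and it exchanges
families of the form $\cK_{a,b}$ and $\cK_{b,a}$. We may therefore assume
that $n\geq2k$.

Apply a sequence of shifts to turn $\cF$ into a shifted family $\cF'$. Every
family in the sequence is $r$-wise intersecting and $s$-wise union, and has
size $|\cF|$. If every member of $\cF'$ contains $1$, then
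Lemma~\ref{lem:trivial} applies to $\cF'$. Otherwise,
Proposition~\ref{prop:strict} gives $|\cF'|<\binom{n-2}{k-1}$. This proves
(a). It also shows that if $|\cF|=\binom{n-2}{k-1}$, then $\cF'$ is of the
form $\cK_{a,b}$.

To prove (b), we undo the shifts one at a time. Suppose that $\cH$ is a
family in the sequence with $S_{ij}(\cH)=\cK_{a,b}$. We show that $\cH$ has
the same form. Each member of $\cH$ either lies in $\cK_{a,b}$ or arises from
a member of $\cK_{a,b}$ by replacing $i$ with $j$. There are three cases.
\begin{itemize}
\item If $i\neq a$, then every member of $\cH$ contains $a$, and we are done
by Lemma~\ref{lem:trivial}.
\item If $j\neq b$, then no member of $\cH$ contains $b$, and we are done by
Lemma~\ref{lem:trivial}.
\item If $(i,j)=(a,b)$, then $\cH$ consists of exactly one of $X\cup\{a\}$
and $X\cup\{b\}$ for each $(k-1)$-set $X\subseteq[n]\setminus\{a,b\}$.
Suppose that both kinds occur, say $X\cup\{a\}$ and $Y\cup\{b\}$. Since
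$n-2\geq2(k-1)$, there is a $(k-1)$-set $Z\subseteq[n]\setminus\{a,b\}$
disjoint from $X$. Then $X\cup\{a\}$, $Y\cup\{b\}$, and the member of $\cH$
containing $Z$ have no common element, a contradiction. So $\cH$ is
$\cK_{a,b}$ or $\cK_{b,a}$.
\end{itemize}
Going back through the whole sequence proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Suppose that $s(k-1)<n-1$. Any $s$ members of a full star cover at most
$1+s(k-1)<n$ elements, so a full star has both properties. Moreover,
$3k\leq n+1\leq2n$, so Theorem~\ref{thm:frankl} with $r=3$ shows that no
family with both properties is larger. The second case follows from the first
by taking complements. If neither case applies, then \eqref{eq:range} holds,
and Theorem~\ref{thm:main} gives the answer.
\end{proof}

We end with two remarks, on the constant in Proposition~\ref{prop:three} and
on the hypothesis $r,s\geq3$.

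\begin{remark}\label{rem:constant}
Suppose that Proposition~\ref{prop:three} is available with a constant $c$ in
place of $\frac{11}{10}$. The proof of Proposition~\ref{prop:strict} then
needs $\frac32\left(\frac12+\frac3{20}c\right)<1$, that is, $c<\frac{10}9$.
Applying the random walk estimate to all of $\cG$ gives only
$c=8\alpha^3\approx1.89$. This is why we treat the members with two or three
elements in $[3]$ separately.
\end{remark}

\begin{remark}\label{rem:two}
Theorem~\ref{thm:main}(a) is false for $r=2$ and $s=3$. Let $k\geq3$ and
$n=3k-2$, so that \eqref{eq:range} holds, and let
$$\cF=\left\{A\in\binom{[n]}k:|A\cap[3]|\geq2\right\}.$$
This family is $2$-wise intersecting. It is $3$-wise union because three
members cover at most $3+3(k-2)<n$ elements. However,
$$|\cF|=\binom{n-2}{k-2}+2\binom{n-3}{k-2}
=\left(\frac12+\frac{2(k-1)}{3k-4}\right)\binom{n-2}{k-1}
>\frac76\binom{n-2}{k-1}.$$
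Taking complements gives a counterexample for $r=3$ and $s=2$.
\end{remark}

\end{document}
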